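\documentclass[twoside,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\Div}{div}

\title[A short proof of well-posedness for mildly dissipative active scalars]
{A short proof of well-posedness for mildly dissipative active scalar
equations in borderline Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

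\begin{abstract}
Kumar and Martinez proved that the generalized surface quasi-geostrophic
equations, with logarithmic dissipation and a logarithmically modified velocity,
are locally well-posed in frequency-weighted borderline Sobolev spaces, and that
their solutions gain regularity instantly. We give a short, self-contained proof
of this theorem. We symmetrize the nonlinearity over the three interacting
frequencies before estimating it. The mean value theorem and the Cauchy--Schwarz
inequality then yield an energy estimate in which the weight can be varied, and
three choices of weight give the lifespan, the smoothing, and the control of high
frequencies needed for continuous dependence. The whole family, including the
Euler endpoint, is treated at once, without Littlewood--Paley theory or an
auxiliary linear system. Two of the original hypotheses are not needed.
\end{abstract}

\maketitle

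{\noindent\small\textbf{Keywords:} generalized SQG equation, borderline
regularity, logarithmic dissipation, Hadamard well-posedness, triad
interactions.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the Cauchy problem for a real scalar $\theta(t,x)$, $x\in\RR^2$, which
obeys
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t\theta+m(D)\theta+u\cdot\nabla\theta=0,\qquad \theta(0)=\theta_0,\\
u=-\nabla^\perp\Lambda^{\beta-2}p(D)\theta.
\end{cases}
\end{equation}
Here $0\le\beta\le2$, $\Lambda=(-\Delta)^{1/2}$,
$\nabla^\perp=(-\partial_2,\partial_1)$, and $m\ge0$ and $p>0$ are radial
symbols, typically powers of a logarithm. The choice $m=0$, $p=1$ gives the
generalized surface quasi-geostrophic (gSQG) family, which includes the Euler
vorticity equation at $\beta=0$ and the SQG equation at $\beta=1$.

The Sobolev exponent $1+\beta$ is critical for this family. Above it, local
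solutions exist. For $\beta>1$ this depends on a commutator cancellation found by
D.~Chae, P.~Constantin, D.~C\'ordoba, F.~Gancedo, and J.~Wu \cite{CCCGW} and
developed further by W.~Hu, I.~Kukavica, and M.~Ziane \cite{HKZ}. At the critical
exponent, ill-posedness was proved by J.~Bourgain and D.~Li \cite{BL} for the
Euler equation, and by D.~C\'ordoba and L.~Mart\'inez-Zoroa \cite{CMZ} and
I.-J.~Jeong and J.~Kim \cite{JK} for SQG. A local theory in $H^{1+\beta}$ is
recovered if $p$ decays like a large enough power of a logarithm, as shown by
D.~Chae and J.~Wu \cite{CW} for $\beta\le1$ and by M.S.~Jolly, A.~Kumar, and
V.R.~Martinez \cite{JKMb} for $1<\beta<2$.

A.~Kumar and V.R.~Martinez \cite{KM} showed that logarithmic dissipation can play
the same role. Their main theorem gives existence, uniqueness, continuous
dependence, and smoothing for \eqref{eq:main} in a weighted space
$H^{1+\beta}_\omega$, under a condition linking $m$, $p$, and $\omega$. Its proof
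uses a weighted paraproduct estimate and three commutator lemmas to build an
existence and stability theory for a linear conservation law, the \emph{protean
system}, with separate arguments for several ranges of $\beta$ and of the Sobolev
index. Continuity of the flow is then obtained by Kato's splitting of
$\nabla\theta$. This method goes back to \cite{JKMa,JKMb} and is used again in the
recent paper \cite{Kumar}. We are not aware of another proof of the theorem.

In this article we prove the theorem in full by estimating the Fourier symbol of
the nonlinearity pointwise. No estimate from the works above is used. We need only
elementary Fourier analysis, the inequalities of Cauchy--Schwarz, Young, and
Gronwall, and Picard's theorem for ordinary differential equations.

\subsection{The Triad Identity}\label{sect:triad}
Put $a(r)=r^{\beta-2}p(r)$ and $\eta\times\zeta=\eta^\perp\cdot\zeta$. A
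\emph{triad} is a triple of nonzero frequencies with $\xi_1+\xi_2+\xi_3=0$. Write
$r_j=|\xi_j|$ and $a_j=a(r_j)$. The nonlinearity acts on the members of a triad
through the coefficients
\begin{equation}\label{def:q}
q_1=(\xi_2\times\xi_3)(a_2-a_3),\qquad
q_2=(\xi_3\times\xi_1)(a_3-a_1),\qquad
q_3=(\xi_1\times\xi_2)(a_1-a_2).
\end{equation}
The three cross products are equal, so
\begin{equation}\label{eq:triad}
q_1+q_2+q_3=0.
\end{equation}
In an energy estimate with radial weight $w$, and with $w_j=w(r_j)$, the
symmetrized nonlinearity therefore has the symbol
\begin{equation}\label{eq:heart}
w_1^2q_1+w_2^2q_2+w_3^2q_3=(w_1^2-w_2^2)q_1+(w_3^2-w_2^2)q_3.
\end{equation}
Suppose that $r_1$ is the smallest length. Each term on the right contains a
difference, $a_2-a_3$ or $w_3^2-w_2^2$, between two points at distance at most
$r_1$. For an essentially increasing weight of power type, the mean value theorem
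bounds \eqref{eq:heart} by a multiple of
\[
r_1^\beta\bigl(p(r_1)+p(r_2)\bigr)w_2w_3,
\]
for every $\beta\in[0,2]$. The Cauchy--Schwarz inequality in $\xi_1$ now produces
exactly the integral in the hypothesis of \cite{KM}.

Little is required of $w$ here. If $W$ is the weight of $H^{1+\beta}_\omega$, then
$w=W$ gives the lifespan, $w=e^{\lambda t\nu}W$ gives the smoothing, and
$w=\frac{r}{r+J}W$ shows that the part of the solution above a large frequency $J$
stays small. The same symbol bounds control the difference of two solutions in
$L^2$, or in $\dot H^{-1}$ if $\beta=0$. The control of high frequencies turns
convergence in this weak norm into convergence in $H^{1+\beta}_\omega$.

The general tools are known. The identity \eqref{eq:triad} is the detailed
conservation law of two-dimensional turbulence, going back to R.~Fj{\o}rtoft
\cite{Fj} and R.H.~Kraichnan \cite{Kr}, and the gain from $a_2-a_3$ is the Fourier
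form of the cancellation in \cite{CCCGW}. The closest work in technique is that of
D.~Chae, I.-J.~Jeong, J.~Na, and S.-J.~Oh \cite{CJNO}. They treat $\beta=2$ in
$H^s$, $s>4$, by expanding a time-dependent Fourier weight and symmetrizing the
leading terms one at a time. Our use of Cauchy--Schwarz is standard for weighted
convolutions; see \cite{TaoMult}. The exponential weight comes from C.~Foias and
R.~Temam \cite{FT}, and its logarithmic version from \cite{KM}. Deducing
continuous dependence from a weak Lipschitz bound and a propagated frequency weight
follows the ideas of T.~Tao \cite{TaoWM} and H.~Koch and N.~Tzvetkov \cite{KT}; see
\cite{IT,ABITZ} for general accounts. Solutions are constructed by Fourier
truncation, as for instance in \cite{FMRR}. Our contribution is the observation
that \eqref{eq:heart} is sharp enough at borderline regularity, uniformly in the
weight, to give the entire theorem.

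\section{Mathematical Preliminaries}

Functions of $x$ are real-valued. We use the Fourier transform
$\hat f(\xi)=\frac1{2\pi}\int_{\RR^2}e^{-ix\cdot\xi}f(x)\,dx$, and $w(D)$ denotes
multiplication of $\hat f$ by $w(|\xi|)$. We write $\jb r=(1+r^2)^{1/2}$. The
notation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means
$A\lesssim B\lesssim A$. Constants may always depend on $\beta,p,m,\omega$ and on
the exponent $\gamma$ introduced below.

\subsection{Frequency-weighted Sobolev spaces}
For a weight $w:(0,\infty)\to[0,\infty)$, set
\[
(f,g)_w=\int_{\RR^2}w(|\xi|)^2\hat f(\xi)\overline{\hat g(\xi)}\,d\xi,
\qquad \nrm f_w^2=(f,f)_w.
\]
The spaces $H^\alpha_\omega$ and $\dot H^\alpha_\omega$ consist of the tempered
distributions with $\hat f\in L^1_{\rm loc}$ and $\nrm f_w<\infty$, where
$w=\jb r^\alpha\omega$ and $w=r^\alpha\omega$, respectively.

\subsection{Multiplier Classes}
We use the classes of \cite{KM}. Consider the following conditions on
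$f\in C^1([0,\infty))$:
\begin{itemize}
\item[(O1)] $f>0$ and $f'\ge0$;
\item[(O2)] $rf'(r)\le Cf(r)$ for all $r\ge0$;
\item[(O3)] $f(ry)\le C(f(r)+f(y))$ for all $r,y\ge0$.
\end{itemize}
Let $\widetilde\MM_W$ be the set of quotients of two functions satisfying (O1) and
(O2), and $\MM_W$ the set of quotients of two functions satisfying (O1)--(O3). Let
$\MM_D$ be the set of $m\ge0$ such that
\[
m_1:=1+m\in\MM_W.
\]
(The sign of $m$ is fixed in \cite[Section 1.1]{KM}.) For $m\in\MM_D$, let
$\MM_S(m)$ be the set of $\nu\in C^1([0,\infty))$ such that, for some $C$,
\[
0\le\nu(r)\le Cm_1(r),\qquad 0\le r\nu'(r)\le C\qquad(r\ge0).
\]

We call a positive function $f\in C^1((0,\infty))$ \emph{regular, with constant
$L$}, if $r|f'(r)|\le Lf(r)$ for all $r>0$. Products and real powers of regular
functions are regular. So are $r$, $\jb r$, and all members of $\widetilde\MM_W$.

\begin{Lem}\label{lem:weights}
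\textup{(a)} If $f$ is regular and $y/2\le z\le2y$, then, with constants depending
only on $L$,
\[
f(z)\sim f(y),\qquad |f(z)-f(y)|\lesssim\frac{|z-y|}{y}f(y).
\]
\textup{(b)} If $f\in\MM_W$ and $\epsilon>0$, then
\[
\frac{f(y)}{f(r)}+\frac{f(r)}{f(y)}
\le C_{f,\epsilon}\Bigl(\frac{\jb y}{\jb r}\Bigr)^{\epsilon}
\qquad(0\le r\le y).
\]
\end{Lem}

\begin{proof}
(a) Integrating $|(\ln f)'|\le L/r$ gives $2^{-L}\le f(z)/f(y)\le2^L$. The second
bound then follows from the mean value theorem.

(b) It suffices to bound $f(y)/f(r)$ when $f$ satisfies (O1)--(O3). By (O3),
$f(2^{2^n})\le(2C)^nf(2)$. Since $f$ is nondecreasing, it follows that
$f(z)\lesssim z^\epsilon$ for $z\ge1$. Also $f(\jb r)\lesssim f(r)$, by (a) if
$r\ge1$ and by (O1) if $r\le1$. Using (O3) again, and $f(r)\ge f(0)>0$, we get
\[
f(y)\le f(\jb y)\lesssim f(\jb r)+f(\jb y/\jb r)
\lesssim f(r)\,(\jb y/\jb r)^\epsilon.\qedhere
\]
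\end{proof}

\section{Statement of the Main Result}

Define the phase space and the solution space by
\[
X=\begin{cases}H^{1+\beta}_\omega,&0<\beta\le2,\\
H^1_\omega\cap\dot H^{-1}_\omega,&\beta=0,\end{cases}
\qquad
Z_T=C([0,T];X)\cap L^2\bigl(0,T;H^{1+\beta}_{\omega m^{1/2}}\bigr).
\]
Equation \eqref{eq:main} is understood in the sense of distributions, with
$u\cdot\nabla\theta=\Div(u\theta)$. We will see that $u$ is bounded when
$\theta\in X$.

\begin{Thm}\label{thm:main}
Let $\beta\in[0,2]$, $p\in\widetilde\MM_W$, $m\in\MM_D$, and $\omega\in\MM_W$.
Assume that, for some $\gamma<1$,
\begin{equation}\label{cond:main}
\sup_{y>0}\ \frac1{m_1(y)^{\gamma}}
\left(\int_0^y\frac{r\,(p(y)^2+p(r)^2)}{(1+r^2)\,\omega(r)^2}\,dr\right)^{1/2}
<\infty.
\end{equation}
For $R>0$, let $U_R=\{\theta_0\in X:\nrm{\theta_0}_{H^{1+\beta}_\omega}<R\}$. There
is a time $T=T(R)>0$ with the following properties.
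\begin{itemize}
\item[(i)] For every $\theta_0\in U_R$, problem \eqref{eq:main} has exactly one
solution $\theta\in Z_T$.
\item[(ii)] The map $\theta_0\mapsto\theta$ is continuous from $U_R\subset X$ to
$Z_T$.
\item[(iii)] For every $\nu\in\MM_S(m)$ there are $\lambda,C>0$, independent of $R$
and $\theta_0$, such that
\[
\sup_{0\le t\le T}\nrm{e^{\lambda t\nu(D)}\theta(t)}_{H^{1+\beta}_\omega}
\le C\nrm{\theta_0}_{H^{1+\beta}_\omega}.
\]
\end{itemize}
\end{Thm}

\begin{Rmk}
Taking $R=1+\nrm{\theta_0}_{H^{1+\beta}_\omega}$ gives the main theorem
\cite[Theorem 3.1]{KM}, where $\beta\in(0,2]$, and its endpoint companion
\cite[Theorem 3.2]{KM}, where $\beta=0$. Writing $p=p_a/p_b$ and
$\omega=\omega_a/\omega_b$ for the quotient representations, those theorems assume
\eqref{cond:main} together with
\[
\sup_{y>0}\frac{p_a(y)\omega_b(y)}{m_1(y)^\gamma}<\infty
\qquad\text{and}\qquad\int_1^\infty\frac{p(r)^2}{r}\,dr=\infty.
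\]
We use neither of these. The application to global regularity at $\beta=0$ in
\cite[Section 4]{KM} is a separate result, which we do not revisit.
\end{Rmk}

\begin{Rmk}
Let $\ell=\ln(e+r^2)$, $\omega=1$, and $p=\ell^{\tilde\alpha}$. If
$\tilde\alpha\ge-1/2$, then \eqref{cond:main} holds for $m=\ell^\alpha$ with
$\alpha>\tilde\alpha+1/2$, which is the range found in \cite{KM}. If
$\tilde\alpha<-1/2$, it holds with $m=0$, so the theorem also applies to the
inviscid models of \cite{CW,JKMb}.
\end{Rmk}

\section{Product and Trilinear Estimates}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Since
$m_1\ge1$, we may assume $0<\gamma<1$. Put
\[
s=\begin{cases}0,&\beta>0,\\1,&\beta=0,\end{cases}
\qquad \kappa=\beta+s\in(0,2],
\]
and define the regular weights
\[
v=r^{-s},\qquad \rho=\jb r^{\kappa}\omega,\qquad
W=\jb r^{1-s}\rho=\jb r^{1+\beta}\omega,\qquad \mu=m_1^\gamma.
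\]
They satisfy
\begin{equation}\label{est:weights}
1\lesssim\rho(r)\lesssim\rho(y)\quad(r\le y),\qquad
W\gtrsim\jb r^{\beta+3/4},\qquad
p\lesssim\mu\le m_1\lesssim\jb r^{1/4}.
\end{equation}
Indeed, $p(y)\lesssim\mu(y)$ is clear for $y\le1$, and for $y\ge1$ it follows by
restricting the integral in \eqref{cond:main} to $[0,1]$. The other bounds follow
from Lemma \ref{lem:weights}(b).

Let $Y$ be the Hilbert space with norm $\nrm\cdot_v$. Thus $Y=L^2$ if $\beta>0$,
and $Y=\dot H^{-1}$ if $\beta=0$. Considering $r\le1$ and $r\ge1$ separately, we
see that
\[
\nrm f_X\sim\nrm f_W+\nrm f_v,\qquad m_1v\lesssim W+v.
\]
In particular, $m(D):X\to Y$ is bounded.

\subsection{Product estimate}
Let $u_f=-\nabla^\perp a(D)f$ and define the symmetric bilinear operator
\[
Q(f,g)=\tfrac12\Div(g\,u_f+f\,u_g).
\]
The nonlinearity in \eqref{eq:main} is $Q(\theta,\theta)$.

We keep the notation of Section \ref{sect:triad}, and also write $v_j=v(r_j)$.
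Integrals over triads are taken with respect to $d\xi_1\,d\xi_2$. A permutation of
the $\xi_j$ preserves this measure and permutes the $q_j$ in the same way.

\begin{Lem}\label{lem:product}
For $f,g\in X$ we have $\nrm{\hat u_f}_{L^1}\lesssim\nrm f_X$ and
\begin{equation}\label{est:product}
\nrm{Q(f,g)}_v\lesssim\nrm f_X\nrm g_W+\nrm f_W\nrm g_X.
\end{equation}
If $w$ is a weight and $\nrm\varphi_{w^2/v}<\infty$, then
\begin{equation}\label{eq:trilinear}
(Q(f,g),\varphi)_w
=\frac1{4\pi}\int w_3^2q_3\,\hat f(\xi_1)\hat g(\xi_2)\hat\varphi(\xi_3),
\end{equation}
and the integral converges absolutely.
\end{Lem}

\begin{proof}
By \eqref{est:weights}, $ra/v\lesssim r^{\kappa-1}$ for $r\le1$ and
$ra/W\lesssim r^{-3/2}$ for $r\ge1$. These powers are square integrable on the
corresponding regions of $\RR^2$, so Cauchy--Schwarz gives
$\nrm{\hat u_f}_{L^1}\lesssim\nrm f_X$. Next, with $\zeta=\xi-\eta$,
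\[
\widehat{Q(f,g)}(\xi)=\frac1{4\pi}\int_{\RR^2}(\eta\times\zeta)
\bigl(a(|\eta|)-a(|\zeta|)\bigr)\hat f(\eta)\hat g(\zeta)\,d\eta.
\]
Since $\eta\times\zeta=\eta\times\xi$, we have
$v(|\xi|)|\eta\times\zeta|\le|\eta||\zeta|^{1-s}\lesssim|\eta|W(|\zeta|)$, and
likewise with $\eta$ and $\zeta$ exchanged. Hence $v(|\xi|)$ times the integral of
the absolute value is at most a multiple of
\[
|\hat u_f|*|W\hat g|+|W\hat f|*|\hat u_g|.
\]
Young's convolution inequality gives \eqref{est:product} and the absolute
convergence. To obtain \eqref{eq:trilinear}, put $\xi_3=-\xi$ and use
$\overline{\hat\varphi(\xi)}=\hat\varphi(-\xi)$.
\end{proof}

It follows that every solution $\theta\in C([0,T];X)$ belongs to $C^1([0,T];Y)$
and satisfies $\partial_t\theta+m(D)\theta+Q(\theta,\theta)=0$ in $Y$.

\subsection{Trilinear estimates}
Let $\Omega$ be the set of triads with $r_1\le\min(r_2,r_3)$. On $\Omega$ we write
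$r=r_1$ and $y=r_2$. The triangle inequality gives $|r_3-y|\le r$ and
$y/2\le r_3\le2y$, so Lemma \ref{lem:weights}(a) applies with $z=r_3$. Set
\[
b=r^\beta\bigl(p(r)+p(y)\bigr),\qquad
k(r,y)=\frac{r^{\kappa-1}\bigl(p(r)+p(y)\bigr)}{\rho(r)}.
\]
Since $b=r^{1-s}\rho(r)k$ and $\rho(r)\lesssim\rho(y)$, we have
\begin{equation}\label{est:bk}
b\le k\,W(r),\qquad (y/r)^{1-s}\,b\lesssim k\,W(y).
\end{equation}
The next lemma contains all the cancellation that we use.

\begin{Lem}\label{lem:symbol}
Let $w$ be regular. On $\Omega$,
\[
|q_1|\lesssim(r/y)^{2-\beta}\,b,\qquad |q_3|\le(y/r)\,b,\qquad
|w_2^2q_2+w_3^2q_3|\lesssim b\,w_2w_3.
\]
The last constant depends on $w$ only through its regularity constant.
\end{Lem}

\begin{proof}
The cross products in \eqref{def:q} have modulus at most $ry$. As $a$ is regular,
$|a_2-a_3|\lesssim(r/y)a(y)$. Thus $|q_1|\lesssim r^2y^{\beta-2}p(y)$, which gives
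the first bound. Since $\beta\le2$, we have
$a_1+a_2\le r^{\beta-2}(p(r)+p(y))$, which gives the second. Finally,
\eqref{eq:triad} yields
\[
w_2^2q_2+w_3^2q_3=(w_3^2-w_2^2)q_3-w_2^2q_1.
\]
The third bound follows from the first two, because
$|w_3^2-w_2^2|\lesssim(r/y)w_2^2$ and $w_2\sim w_3$.
\end{proof}

\begin{Lem}\label{lem:CS}
For measurable $F,G,H\ge0$ on $\RR^2$,
\[
\int_\Omega k(r_1,r_2)F(\xi_1)G(\xi_2)H(\xi_3)
\lesssim\nrm F_{L^2}\nrm{\mu^{1/2}G}_{L^2}\nrm{\mu^{1/2}H}_{L^2}.
\]
\end{Lem}

\begin{proof}
We first check that
\begin{equation}\label{est:kernel}
\int_0^yk(r,y)^2\,r\,dr\lesssim\mu(y)^2.
\end{equation}
For $r\ge1$ the integrand is comparable to the one in \eqref{cond:main}. For
$r\le1$, \eqref{est:weights} gives $k\lesssim r^{\kappa-1}\mu(y)$, which suffices
because $\kappa>0$. Now $\mu(r_2)\sim\mu(r_3)$ on $\Omega$. By Cauchy--Schwarz, the
square of the integral in the lemma is therefore at most a multiple of
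\[
\iint_{r_1\le r_2}\frac{k(r_1,r_2)^2}{\mu(r_2)}G(\xi_2)^2\,d\xi_1\,d\xi_2
\ \cdot\iint F(\xi_1)^2\mu(r_3)H(\xi_3)^2\,d\xi_1\,d\xi_3.
\]
Apply \eqref{est:kernel} to the $\xi_1$-integral in the first factor.
\end{proof}

\begin{Prop}\label{prop:trilinear}
\textup{(a)} Let $w=hW$, where $h$ is regular and nondecreasing. If $\theta\in X$
and $\hat\theta$ has compact support, then
\begin{equation}\label{est:tame}
|(Q(\theta,\theta),\theta)_w|\lesssim\nrm\theta_W\nrm\theta_{\mu^{1/2}w}^2.
\end{equation}
The constant depends on $h$ only through its regularity constant.

\textup{(b)} If $\sigma,\delta\in X$ and $\nrm\sigma_{\mu^{1/2}W}<\infty$, then
\begin{equation}\label{est:weak}
|(Q(\sigma,\delta),\delta)_v|\lesssim
\nrm\sigma_W\nrm\delta_{\mu^{1/2}v}^2
+\nrm\delta_v\nrm\sigma_{\mu^{1/2}W}\nrm\delta_{\mu^{1/2}v}.
\end{equation}
\end{Prop}

\begin{proof}
(a) Average \eqref{eq:trilinear} over the permutations of the triad. The resulting
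integrand is symmetric, so
\[
|(Q(\theta,\theta),\theta)_w|\lesssim
\int_\Omega|w_1^2q_1+w_2^2q_2+w_3^2q_3|\,
|\hat\theta(\xi_1)\hat\theta(\xi_2)\hat\theta(\xi_3)|.
\]
On $\Omega$ we have $w_1\lesssim w_2\sim w_3$, by \eqref{est:weights} and the
assumptions on $h$. By Lemma \ref{lem:symbol} and \eqref{est:bk}, the symbol is
$\lesssim b\,w_2w_3\le k\,W(r_1)w_2w_3$. Lemma \ref{lem:CS} gives \eqref{est:tame}.

(b) Averaging \eqref{eq:trilinear} over the exchange of $\xi_2$ and $\xi_3$ gives
\[
(Q(\sigma,\delta),\delta)_v=\frac1{8\pi}\int(v_2^2q_2+v_3^2q_3)\,
\hat\sigma(\xi_1)\hat\delta(\xi_2)\hat\delta(\xi_3).
\]
Split the integral according to which frequency is smallest, and relabel that
frequency as $\xi_1$. We obtain
\begin{align*}
|(Q(\sigma,\delta),\delta)_v|\lesssim{}&
\int_\Omega|v_2^2q_2+v_3^2q_3|\,
|\hat\sigma(\xi_1)\hat\delta(\xi_2)\hat\delta(\xi_3)|\\
&+\int_\Omega|v_1^2q_1+v_3^2q_3|\,
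|\hat\delta(\xi_1)\hat\sigma(\xi_2)\hat\delta(\xi_3)|.
\end{align*}
By Lemma \ref{lem:symbol} and \eqref{est:bk}, the first symbol is
$\lesssim k\,W(r_1)v_2v_3$. For the second, note that $v_1/v_3\sim(y/r)^s$ and
$\kappa-2\le0\le1-s$. The bounds on $q_1$ and $q_3$, followed by \eqref{est:bk},
give
\[
v_1^2|q_1|+v_3^2|q_3|
\lesssim\bigl((y/r)^{\kappa-2}+(y/r)^{1-s}\bigr)b\,v_1v_3
\lesssim k\,v_1W(r_2)v_3.
\]
Applying Lemma \ref{lem:CS} to each integral proves \eqref{est:weak}.
\end{proof}

\section{Analysis of the Truncated System}

For a weight $w$, which may depend on time, put
\[
\tn f_w=\sup_{0\le t\le T}\nrm{f(t)}_w
+\Bigl(\int_0^T\nrm{f(t)}_{m_1^{1/2}w}^2\,dt\Bigr)^{1/2}.
\]
Then $\tn\cdot_W+\tn\cdot_v$ is an equivalent norm on the Banach space $Z_T$. The
dissipation will absorb the factors of $\mu$ through Young's inequality in the form
\begin{equation}\label{est:young}
A\mu(r)\le\tfrac12m_1(r)+C_\gamma A^{1/(1-\gamma)}\qquad(A\ge0,\ r>0).
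\end{equation}

\subsection{A priori estimates}
For $N\ge1$, let $P_N$ be the Fourier projection onto $\{|\xi|\le N\}$, and consider
\begin{equation}\label{eq:trunc}
\partial_t\theta^N+m(D)\theta^N+P_NQ(\theta^N,\theta^N)=0,\qquad
\theta^N(0)=P_N\theta_0.
\end{equation}
The operator $P_N:Y\to X$ is bounded. By Lemma \ref{lem:product}, \eqref{eq:trunc}
is an ordinary differential equation in the Banach space $P_NX$, with a vector
field that is Lipschitz on bounded sets. It has a unique local $C^1$ solution,
which continues as long as its $X$-norm stays bounded.

Given $\nu\in\MM_S(m)$, fix $\lambda\in(0,1]$ with $\lambda\nu\le m_1/4$. We use
three kinds of multiplier $h=h(t,r)$:
\begin{equation}\label{def:h}
h=1,\qquad h=\chi_J(r):=\frac r{r+J}\quad(J\ge1),\qquad h=e^{\lambda t\nu(r)}.
\end{equation}
For $0\le t\le1$, each is nondecreasing and regular in $r$, with a constant
independent of $t$ and $J$, and each satisfies $\partial_th\le m_1h/4$.

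\begin{Prop}\label{prop:apriori}
For every $R>0$ there is $T=T(R)\in(0,1]$ such that, for each $\theta_0\in U_R$,
the solutions $\theta^N$ exist on $[0,T]$ and are bounded in $C([0,T];X)$ uniformly
in $N$. Moreover, for each $h$ in \eqref{def:h},
\begin{equation}\label{est:apriori}
\tn{\theta^N}_{hW}\le C\nrm{\theta_0}_{h(0,\cdot)W},
\end{equation}
where $C$ is independent of $N$, $J$, $R$, and $\theta_0$.
\end{Prop}

\begin{proof}
Write $\theta=\theta^N$ and $w=hW$, and let $t\le1$. Since $P_N\theta=\theta$,
equation \eqref{eq:trunc} and estimate \eqref{est:tame} give
\begin{align*}
\frac d{dt}\nrm\theta_w^2
&=2\int\Bigl(\frac{\partial_th}h-m\Bigr)w^2|\hat\theta|^2\,d\xi
-2(Q(\theta,\theta),\theta)_w\\
&\le\int\Bigl(2-\tfrac32m_1+C\nrm\theta_W\,\mu\Bigr)w^2|\hat\theta|^2\,d\xi.
\end{align*}
By \eqref{est:young},
\begin{equation}\label{est:energy}
\frac d{dt}\nrm\theta_w^2+\nrm\theta_{m_1^{1/2}w}^2
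\le C\bigl(1+\nrm\theta_W^{1/(1-\gamma)}\bigr)\nrm\theta_w^2.
\end{equation}
Let $C_0\ge1$ be the constant in \eqref{est:energy} for $h=1$, and define $T$ by
\[
C_0\bigl(1+(2R)^{1/(1-\gamma)}\bigr)T=1.
\]
As long as $t\le T$ and $\nrm\theta_W\le2R$, inequality \eqref{est:energy} with
$h=1$ gives $\nrm\theta_W^2\le eR^2<4R^2$. By continuity, $\nrm\theta_W\le2R$ at
all times $t\le T$ at which the solution exists. At those times
\eqref{est:product} gives
\[
\frac d{dt}\nrm\theta_v^2\le2\nrm{Q(\theta,\theta)}_v\nrm\theta_v
\lesssim R\bigl(R^2+\nrm\theta_v^2\bigr).
\]
Thus $\nrm\theta_X$ is bounded independently of $N$, and the solution exists on all
of $[0,T]$. Finally, the coefficient of $\nrm\theta_w^2$ in \eqref{est:energy} has
integral at most $C/C_0$ over $[0,T]$, so Gronwall's inequality gives
\eqref{est:apriori}.
\end{proof}

\subsection{Stability}
The following estimate applies to differences of truncated solutions and to
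differences of exact solutions.

\begin{Prop}\label{prop:stab}
Let $\sigma,\delta\in Z_T$ with $\delta\in C^1([0,T];Y)$, and let $\varepsilon\ge0$.
Suppose that
\[
\bigl(\partial_t\delta+m(D)\delta+Q(\sigma,\delta),\delta\bigr)_v\le\varepsilon
\qquad\text{on }[0,T].
\]
Then $\tn\delta_v^2\le C(\nrm{\delta(0)}_v^2+\varepsilon)$, where $C$ depends only
on $T$ and on an upper bound for $\tn\sigma_W$.
\end{Prop}

\begin{proof}
By \eqref{est:weak} and $\mu\le m_1$, for almost every $t$,
\[
2|(Q(\sigma,\delta),\delta)_v|\le C(1+\nrm\sigma_W)\nrm\delta_{\mu^{1/2}v}^2
+\nrm\sigma_{m_1^{1/2}W}^2\nrm\delta_v^2.
\]
Using \eqref{est:young} on the first term, we find
\[
\frac d{dt}\nrm\delta_v^2+\nrm\delta_{m_1^{1/2}v}^2\le
C\Bigl(1+\nrm\sigma_W^{1/(1-\gamma)}+\nrm\sigma_{m_1^{1/2}W}^2\Bigr)
\nrm\delta_v^2+2\varepsilon.
\]
The time integral of the expression in parentheses is controlled by $T$ and
$\tn\sigma_W$. Gronwall's inequality finishes the proof.
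\end{proof}

\section{Well-posedness: Proof of Theorem \ref{thm:main}}

Fix $R$, take $T$ from Proposition \ref{prop:apriori}, and let $\theta_0\in U_R$.
The ratio $W/v$ is bounded on $(0,J]$, and $\chi_J\ge1/2$ on $[J,\infty)$. Hence
$W\le C_Jv+2\chi_JW$, and so
\begin{equation}\label{est:split}
\tn f_W\le C_J\tn f_v+2\tn f_{\chi_JW}.
\end{equation}
Also, by dominated convergence,
\begin{equation}\label{eq:tail}
\nrm{\theta_0}_{\chi_JW}\longrightarrow0\qquad\text{as }J\to\infty.
\end{equation}

\subsection{Existence}
For $M>N$, put $\delta=\theta^N-\theta^M$ and $\sigma=\theta^N+\theta^M$. Since $Q$
is symmetric and bilinear,
\[
\partial_t\delta+m(D)\delta+P_MQ(\sigma,\delta)=(P_M-P_N)Q(\theta^N,\theta^N).
\]
Pair this with $\delta=P_M\delta$ in $Y$. As $v/W\lesssim N^{-3/4}$ for $r\ge N$,
\begin{align*}
\bigl(\partial_t\delta+m(D)\delta+Q(\sigma,\delta),\delta\bigr)_v
&\le\nrm{Q(\theta^N,\theta^N)}_v\nrm{(I-P_N)\delta}_v\\
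&\lesssim N^{-3/4}\nrm{\theta^N}_X^2\nrm\delta_W.
\end{align*}
By Proposition \ref{prop:apriori}, the last expression tends to zero as
$N\to\infty$, uniformly in $t$ and $M$, and $\tn\sigma_W$ stays bounded. Moreover,
$\delta(0)=(P_N-P_M)\theta_0\to0$ in $Y$. Proposition \ref{prop:stab} therefore
gives $\tn{\theta^N-\theta^M}_v\to0$. By \eqref{est:split}, and by
\eqref{est:apriori} with $h=\chi_J$,
\[
\limsup_{N,M\to\infty}\tn{\theta^N-\theta^M}_W\lesssim\nrm{\theta_0}_{\chi_JW}
\qquad\text{for every }J.
\]
In view of \eqref{eq:tail}, the sequence $\theta^N$ is Cauchy in $Z_T$. Let
$\theta\in Z_T$ be its limit. The maps $m(D):X\to Y$ and $Q:X\times X\to Y$ are
continuous, and the $P_N$ are contractions of $Y$ converging strongly to the
identity. We may thus pass to the limit in the integral form of \eqref{eq:trunc},
and $\theta$ solves \eqref{eq:main}.

\subsection{Smoothing}
Let $h$ be as in \eqref{def:h}. For fixed $K$, it is bounded on $[0,T]\times(0,K]$,
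so $\tn{P_K\theta^N}_{hW}\to\tn{P_K\theta}_{hW}$. Using \eqref{est:apriori} and
then letting $K\to\infty$, we obtain by monotone convergence
\begin{equation}\label{est:limit}
\tn\theta_{hW}\le C\nrm{\theta_0}_{h(0,\cdot)W}.
\end{equation}
The choice $h=e^{\lambda t\nu}$ proves (iii).

\subsection{Uniqueness}
Let $\theta,\tilde\theta\in Z_T$ be any two solutions. Then
$\delta=\theta-\tilde\theta$ belongs to $C^1([0,T];Y)$ and satisfies
$\partial_t\delta+m(D)\delta+Q(\theta+\tilde\theta,\delta)=0$. Proposition
\ref{prop:stab} with $\varepsilon=0$ gives
\begin{equation}\label{est:lipschitz}
\tn{\theta-\tilde\theta}_v\le C\nrm{\theta(0)-\tilde\theta(0)}_v,
\end{equation}
where $C$ depends only on $T$ and on a bound for
$\tn\theta_W+\tn{\tilde\theta}_W$. This completes the proof of (i).

\subsection{Continuous Dependence on Initial Data}
Suppose that $\theta_{0,n}\in U_R$ and $\theta_{0,n}\to\theta_0$ in $X$, and let
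$\theta_n$ be the corresponding solutions. By \eqref{est:limit} with $h=1$, the
norms $\tn{\theta_n}_W$ are bounded. Hence \eqref{est:lipschitz} gives
$\tn{\theta_n-\theta}_v\to0$. By \eqref{est:split}, and by \eqref{est:limit} with
$h=\chi_J$,
\[
\limsup_{n\to\infty}\tn{\theta_n-\theta}_W
\lesssim\limsup_{n\to\infty}
\bigl(\nrm{\theta_{0,n}}_{\chi_JW}+\nrm{\theta_0}_{\chi_JW}\bigr)
=2\nrm{\theta_0}_{\chi_JW}.
\]
Letting $J\to\infty$ and using \eqref{eq:tail}, we conclude that
$\theta_n\to\theta$ in $Z_T$. This proves (ii), and with it Theorem
\ref{thm:main}.\qed

\end{document}
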